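\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\LL}{L^2_T(L^2)}
\newcommand{\LI}{L^\infty_T(L^2)}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Global existence and uniqueness for the 2-D incompressible non-resistive MHD system with optimal regularity exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the 2D incompressible viscous and non-resistive MHD system has a unique global solution near a constant magnetic field when the initial velocity is small in $\dot B^0_{2,1}+\dot B^{1/2}_{2,1}$ and the magnetic perturbation is small in $\dot B^{1/2}_{2,1}\cap\dot B^1_{2,1}$. The energy may be infinite. In particular the equilibrium is stable in $H^{s-1}\times H^s$ for every $s>1$, and data of any size give a global solution once the background field is strong enough. Both magnetic exponents are optimal: stability fails in $L^2\times H^1$, and it fails when the low frequency exponent $1/2$ is replaced by any larger number. The proof combines energy estimates in coordinates adapted to the field lines with a bilinear estimate for Alfv\'en waves.

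\textbf{Keywords}: MHD system; global existence; uniqueness; critical regularity; instability.

\textbf{2020 AMS Subject Classification}: 35Q35, 76W05, 35B35.
\end{abstract}

\section{Introduction.}

This paper concerns the Cauchy problem for the 2D incompressible viscous and non-resistive magnetohydrodynamics (MHD) system
\begin{equation}\label{MHD}
\left\{\begin{array}{l}
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p=B\cdot\nabla B,\quad (t,x)\in\R^+\times\R^2,\\
\partial_tB+u\cdot\nabla B=B\cdot\nabla u,\\
\dv u=\dv B=0,
\end{array}\right.
\end{equation}
near the equilibrium $(u,B)=(0,\kappa e_1)$. Here $u$ is the velocity, $B$ the magnetic field, $p$ the total pressure, and $\nu,\kappa>0$.

Global solutions near this equilibrium were first constructed by Lin, Xu and Zhang \cite{LXZ}, under an admissibility condition on the data. Ren, Wu, Xiang and Zhang \cite{RWXZ} treated data that are small in $H^8$ and in anisotropic spaces of negative order. Hu and Lin \cite{HL} worked in anisotropic critical spaces, with a further smallness condition on a deformation gradient attached to the field. T.~Zhang \cite{Z14} gave an elementary proof for data with
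\[
\|(u_0,b_0)\|_{H^2}+\|e^{-t|\xi|^2}(\widehat u_0,\widehat b_0)\|_{L^2(\R^+;L^1_\xi)}\ll1,\qquad b_0=B|_{t=0}-e_1 ,
\]
when $\nu=\kappa=1$. Ding, Pan and Zhu \cite{DPZ} assume only smallness in $H^2\times H^2$; to our knowledge this is the best result so far without structural conditions. Strong background fields were considered, for more regular data, in \cite{Z16} and, in a periodic setting, in \cite{JJ}. The local theory reaches much lower regularity. Without a background field, the system is locally well-posed in $\dot B^0_{2,1}\times\dot B^1_{2,1}$ \cite{CMRR,LTY}, while norm inflation occurs in $L^2\times H^1$ \cite{CNY} and in $H^{s'}\times H^s$ for $s>1$, $s'<s-1$ \cite{W}. Our aim is to bring the global theory down to the regularity of the local one, and to find the optimal exponent at low frequencies.

By scaling we may take $\nu=\kappa=1$. With $B=e_1+b$, the system reads
\begin{equation}\label{sys}
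\left\{\begin{array}{l}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=\partial_1b+b\cdot\nabla b,\\
\partial_tb+u\cdot\nabla b=\partial_1u+b\cdot\nabla u,\\
\dv u=\dv b=0,\qquad (u,b)|_{t=0}=(u_0,b_0),
\end{array}\right.
\end{equation}
where $\nabla p=(\Id-\PP)(b\cdot\nabla b-u\cdot\nabla u)$ and $\PP$ is the Leray projector. Let $f_k=\Delta_kf$, $k\in\mathbb Z$, be the homogeneous Littlewood--Paley blocks, with spectrum in $\{2^{k-1}\le|\xi|\le2^{k+1}\}$. Let $\B^\alpha$ be the space of $f=\sum_kf_k$ such that
\[
\|f\|_{\B^\alpha}=\sum_{k\le0}2^{k/2}\|f_k\|_{L^2}+\sum_{k>0}2^{k\alpha}\|f_k\|_{L^2}<\infty .
\]
Thus $\B^0=\dot B^0_{2,1}+\dot B^{1/2}_{2,1}$ and $\B^1=\dot B^{1/2}_{2,1}\cap\dot B^1_{2,1}$. Set
\[
A_0=\|u_0\|_{\B^0}+\|b_0\|_{\B^1},\qquad
E=\big\{(u,b)\in C([0,\infty);\B^0\times\B^1):\ u\in L^1_{loc}([0,\infty);\B^2)\big\}.
\]

\begin{thm}\label{T1}
There are constants $c_0,C>0$ such that, for divergence free data with $A_0\le c_0$, the system \eqref{sys} has a unique global solution $(u,b)\in E$. It satisfies
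\begin{equation}\label{main}
\sup_{t\ge0}\big(\|u(t)\|_{\B^0}+\|b(t)\|_{\B^1}\big)+\|\nabla u\|_{L^2([1,\infty);L^\infty)}+\|(u,b)\|_{L^4([1,\infty);L^\infty)}\le CA_0,
\end{equation}
and $\|b(t)\|_{L^\infty}\to0$ as $t\to\infty$. Moreover, for each $s>1$ there are $c_s,C_s>0$ such that, if $A_0\le c_s$ and $(u_0,b_0)\in H^{s-1}\times H^s$, then
\begin{equation}\label{Hs}
\sup_{t\ge0}\big(\|u(t)\|_{H^{s-1}}+\|b(t)\|_{H^s}\big)\le C_s\big(\|u_0\|_{H^{s-1}}+\|b_0\|_{H^s}\big).
\end{equation}
\end{thm}

\begin{cor}\label{C1}
Let $\nu>0$, and let $u_0\in\B^0$, $b_0\in\B^1$ be divergence free and of any size. There is $\kappa_0$ such that, for $\kappa\ge\kappa_0$, the system \eqref{MHD} with data $(u_0,\kappa e_1+b_0)$ has a unique global solution with $(u,B-\kappa e_1)\in E$. If $u_0\in\dot B^{1/2}_{2,1}$, one can take
\[
\kappa_0=C\Big(\|b_0\|_{\dot B^1_{2,1}}+\nu^{-1}\|(u_0,b_0)\|_{\dot B^{1/2}_{2,1}}^2\Big).
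\]
\end{cor}

The next theorem shows that the exponents $1$ and $1/2$ cannot be improved. A \emph{smooth solution} is one that is continuous in time with values in $H^\infty=\bigcap_mH^m$.

\begin{thm}\label{T2}
Let $\delta>0$.

\emph{(i)} For every $q>1$ there is a divergence free $b_0\in C_c^\infty$ with $\|b_0\|_{L^2}+\|b_0\|_{\dot B^1_{2,q}}\le\delta$ such that the smooth solution of \eqref{sys} with $u_0=0$ either has finite lifespan or satisfies $\sup_{t\geq0}\|\nabla b(t)\|_{L^2}=\infty$.

\emph{(ii)} For all $s\ge\sigma>1/2$ there are divergence free $u_0,b_0\in H^\infty$ with $\|(u_0,b_0)\|_{\dot B^\sigma_{2,1}\cap\dot B^s_{2,1}}\le\delta$ such that the smooth solution of \eqref{sys} either has finite lifespan or satisfies
\[
\sup_{t\ge0}\ \sup_{k\le0}\ 2^{k\sigma}\|\Delta_k(u,b)(t)\|_{L^2}\ge1/\delta .
\]
\end{thm}

\begin{rem}
Since $H^{s-1}\times H^s\hookrightarrow\B^0\times\B^1$ for $s>1$, the equilibrium is stable in $H^{s-1}\times H^s$ for all $s>1$. By Theorem \ref{T2}(i) with $q=2$, it is unstable for $s=1$. The data in Theorem \ref{T1} may have arbitrarily large or infinite energy.
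\end{rem}

\begin{rem}
We do not decide which alternative occurs in Theorem \ref{T2}, nor whether the $\ell^1$ sum over $k\le0$ in $A_0$ can be weakened. Global regularity for large data with $\kappa$ fixed is not addressed.
\end{rem}

\begin{rem}
The proof of Theorem \ref{T1} has three main points.
\begin{description}
\item[(1)] We use the magnetic potential as vertical coordinate, so that only horizontal transport remains. Bianchini, Crin-Barat, Shou and Wang \cite{BCSW} used level set coordinates of this kind to reach the sharp Sobolev threshold for the porous media equation.
\item[(2)] At high frequencies, weighting the magnetic energy by the inverse Jacobian cancels the term containing $\partial_2u_2$, for which we have no $L^1$ bound in time. This is an exact form of the repeated substitution of the transport equation in \cite{Z14}.
\item[(3)] At low frequencies we split, as in \cite{HL,Z14}, along $|\xi_1|=|\xi|^2$. A bilinear estimate for waves moving in opposite directions then gains half a derivative over the energy space. The stabilizing effect of this separation goes back to \cite{BSS}. It was developed in \cite{CL,HXY,WZ}, with energy fluxes through characteristics in \cite{HXY}, and was applied to \eqref{sys} in \cite{DPZ}.
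\end{description}
\end{rem}

\textbf{Notation.} We write $\nabla^\perp=(\partial_2,-\partial_1)$, $L^p_T(X)=L^p([0,T];X)$, and $(f|g)$ for the $L^2$ inner product. The subscripts $1,2$ denote components, and $j,k,l$ denote dyadic blocks. In Sections \ref{S2}--\ref{S4}, the pair $(s,r)$ is either $(1,1)$ or $(s,2)$ with a fixed $s>1$. We use the Chemin--Lerner norms
\[
\|f\|_{p,\alpha,r}=\sum_{k\le0}2^{k/2}\|f_k\|_{L^p_T(L^2)}+\big\|(2^{k\alpha}\|f_k\|_{L^p_T(L^2)})_{k>0}\big\|_{\ell^r},\qquad \|f\|_{p,\alpha}=\|f\|_{p,\alpha,1},
\]
and $\B^\alpha_r$ is the corresponding space of functions independent of time. The norm $\|f\|_{p,1}$ controls $f$ in $L^p_T(L^4\cap L^\infty)$, and $\|f\|_{p,0}$ controls it in $L^p_T(L^2+L^4)$. We also put $\|f\|_{\widetilde L^p_T(\dot B^\alpha_{2,1})}=\sum_k2^{k\alpha}\|f_k\|_{L^p_T(L^2)}$. Implicit constants and smallness thresholds may depend on $s$, but not on $T$. For standard facts on Besov spaces we refer to \cite[Chapter 2]{BCD}.

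\section{A priori estimates for $A_{1,T}$}\label{S2}

In this section we introduce the new coordinates and estimate the high frequencies. Two auxiliary lemmas come first.

\begin{lem}\label{Lprod}
If $1/p=1/p_1+1/p_2$, then
\begin{align}
\|fg\|_{p,s,r}&\lesssim\|f\|_{p_1,1}\|g\|_{p_2,s,r}+\|f\|_{p_1,s,r}\|g\|_{p_2,1},\label{P1}\\
\|fg\|_{p,s-1,r}&\lesssim\|f\|_{p_1,1}\|g\|_{p_2,s-1,r}+\|f\|_{p_1,s,r}\|g\|_{p_2,0},\label{P2}\\
\|fg\|_{\widetilde L^p_T(\dot B^{-1/2}_{2,1})}&\lesssim\|f\|_{\widetilde L^{p_1}_T(\dot B^{1/2}_{2,1})}\|g\|_{L^{p_2}_T(L^2)},\label{P3}\\
\big\|(2^{k(s+1)}\|[\Delta_k,f]g\|_{L^p_T(L^2)})_{k>0}\big\|_{\ell^r}&\lesssim\|\nabla f\|_{p,1}\|g\|_{\infty,s,r}+\|\nabla f\|_{p,s,r}\|g\|_{\infty,1}.\label{P4}
\end{align}
\end{lem}

\begin{proof}
H\"older's inequality in time is applied block by block, so we suppress the time variable. The bound \eqref{P1} is the usual tame estimate in $\dot B^{1/2}_{2,1}$ and in $\dot B^s_{2,r}$. For \eqref{P2} we use Bony's decomposition. Up to bounded shifts of indices, the $k$-th blocks of its three parts are bounded in $L^2$ by
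\[
\|f\|_{L^\infty}\|g_k\|_{L^2},\qquad \max\{2^{k/2},2^k\}\|g\|_{\B^0}\|f_k\|_{L^2},\qquad 2^k\sum_{l\ge k}\|f_l\|_{L^2}\|g_l\|_{L^2},
\]
and summation gives \eqref{P2}. Bernstein's inequality gives $\|\Delta_j(f_kg)\|_{L^2}\lesssim2^{\min(j,k)}\|f_k\|_{L^2}\|g\|_{L^2}$. As $\sum_j2^{\min(j,k)-j/2}\lesssim2^{k/2}$, this proves \eqref{P3}. Finally, let $f^{<}=\sum_{l\le k-5}f_l$. The mean value theorem yields
\begin{equation}\label{comm}
\|[\Delta_k,f^<]g\|_{L^2}\lesssim2^{-k}\|\nabla f^<\|_{L^\infty}\sum_{|j-k|\le2}\|g_j\|_{L^2}.
\end{equation}
Together with $\|[\Delta_k,f-f^<]g\|_{L^2}\lesssim\|g\|_{L^\infty}\sum_{l\ge k-4}\|f_l\|_{L^2}$, this gives \eqref{P4}.
\end{proof}

\begin{lem}\label{Lchange}
Let $\Psi$ be a diffeomorphism of $\R^2$ such that $\nabla\Psi-\Id$ belongs to $H^\infty$ and is sufficiently small in $\B^1$. Then, for $f\in H^\infty$,
\[
\|f\circ\Psi^{-1}\|_{\B^s_r}\lesssim\|f\|_{\B^s_r}+\|f\|_{\B^1}\|\nabla\Psi-\Id\|_{\B^s_r}.
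\]
\end{lem}

\begin{proof}
Put $\mathcal Tf=f\circ\Psi^{-1}$. Both $\mathcal T$ and $\mathcal T^{-1}$ are bounded on $L^2$ and $\dot H^1$, hence on $\dot B^{1/2}_{2,1}$ and on $\dot H^\alpha$, $0\le\alpha\le1$. Functions in $\R+\dot B^1_{2,1}$ are multipliers of $\dot H^{1/2}$ and of $\dot B^0_{2,1}$. So the adjoint $(\det\nabla\Psi)\mathcal T^{-1}$ is bounded on $\dot H^{1/2}$. Thus $\mathcal T$ is bounded on $\dot H^{-1/2}$ and, by interpolation, on $\dot B^0_{2,1}$. Since $\nabla\mathcal Tf=\mathcal Tg$ with $g=(\nabla\Psi)^{-\top}\nabla f$, the case $s=1$ follows.

For $s>1$ we claim that $\|\mathcal Tf\|_{\dot H^s}\lesssim K:=\|f\|_{\dot H^s}+\|\nabla f\|_{L^2}\|\nabla\Psi\|_{\dot H^s}$. Bony's decomposition gives $\|g\|_{\dot H^{s-1}}\lesssim K$, which proves the claim for $s\le2$. For $s>2$, induction and interpolation with $\theta=1/(s-1)$ give
\[
\|\mathcal Tg\|_{\dot H^{s-1}}\lesssim K+\|\nabla g\|_{L^2}\|\nabla\Psi\|_{\dot H^{s-1}}
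\lesssim K+K^\theta\big(\|g\|_{L^2}\|\nabla\Psi\|_{\dot H^s}\big)^{1-\theta}\lesssim K.\qedhere
\]
\end{proof}

Let $(u,b)$ be a smooth solution of \eqref{sys} on $[0,T]$ with $\|b\|_{L^\infty}\le1/2$. Write $B=\nabla^\perp\phi$, where the potential is normalized by $\partial_t\phi+u\cdot\nabla\phi=0$. Since $\partial_2\phi=B_1\ge1/2$, the map $\Psi(x_1,x_2)=(x_1,\phi)$ is a diffeomorphism at each time. Its inverse has the form $\Phi(x,y)=(x,y+h(t,x,y))$. Put $\widetilde f=f\circ\Phi$ and
\[
v=\widetilde u,\quad \beta=\widetilde b,\quad P=\widetilde p,\quad H=(-h_y,h_x),\quad J=1+h_y=1-H_1,\quad V=v-v_1H .
\]
Differentiating $\phi(t,x,y+h)=y$, we find $\beta=H/J$, $1+\beta_1=1/J$ and $h_t=V_2$. The chain rule gives
\begin{equation}\label{chain}
\begin{aligned}
\widetilde{\nabla f}&=\nabla\widetilde f+(-\beta_2,\beta_1)\widetilde f_y,&\qquad
J\,\widetilde{\dv F}&=\dv(\widetilde F-\widetilde F_1H),\\
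\widetilde{B\cdot\nabla f}&=(1+\beta_1)\widetilde f_x,&
(\partial_tf+u\cdot\nabla f)\circ\Phi&=\widetilde f_t+v_1\widetilde f_x .
\end{aligned}
\end{equation}
In particular $\dv V=0$, so $H_t=(-\partial_yV_2,\partial_xV_2)=V_x$. We arrive at
\begin{equation}\label{new}
\left\{\begin{array}{l}
H_t=V_x,\qquad \dv V=\dv H=0,\\
v_t+v_1v_x-(1+\beta_1)\beta_x=G:=\widetilde{\Delta u}-\widetilde{\nabla p},\\
\beta_t+v_1\beta_x-(1+\beta_1)v_x=0.
\end{array}\right.
\end{equation}
The first equation also gives $J_t+(v_1J)_x=0$. Define
\[
A^{(s)}_{1,T}=\|(v,H)\|_{\infty,s,r}+\|\nabla v\|_{2,s,r}+\|H_x\|_{2,s-1,r},\qquad
\mathcal I^{(s)}=\|(v,H)(0)\|_{\B^s_r}.
\]
We drop the superscript when $(s,r)=(1,1)$, and we assume from now on that $A_{1,T}$ is small.

The letter $\fa$ denotes a fixed scalar or matrix valued rational function of $(v,H)$ which is regular and vanishes at the origin. It may change at each occurrence. Expanding in a power series and using \eqref{P1}, we have $\|\fa\|_{\infty,s,r}\lesssim A^{(s)}_{1,T}$. By \eqref{chain},
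\begin{equation}\label{lap}
J\,\widetilde{\Delta u}=\Delta v+\dv(\fa\nabla v),\qquad \widetilde{\nabla p}=\nabla P+\fa\nabla P .
\end{equation}

\begin{lem}\label{Lhigh}
For $k>0$ let $M_k=\|(v_k,H_k)\|_{\LI}+2^k\|v_k\|_{\LL}+2^{-k}\|\partial_xH_k\|_{\LL}$. If $A_{1,T}$ is small enough, then
\begin{equation}\label{high}
\big\|(2^{ks}M_k)_{k>0}\big\|_{\ell^r}\lesssim\mathcal I^{(s)}+A_{1,T}A^{(s)}_{1,T}.
\end{equation}
\end{lem}

\begin{proof}
The field $\nabla p+u\cdot\nabla u-B\cdot\nabla b$ is divergence free. By \eqref{chain} and $\dv H_x=0$, it follows that
\[
\nabla P=(\Id-\PP)(\fa\nabla P+\fa\nabla v+\fa H_x).
\]
Applying \eqref{P2}, first for $s=1$ and then in general, we get $\|\nabla P\|_{2,s-1,r}\lesssim A_{1,T}A^{(s)}_{1,T}$. By \eqref{new} and \eqref{lap},
\[
f:=v_t-\Delta v-H_x=\fa\Delta v+(1+\beta_1)\dv(\fa\nabla v)+\fa\nabla v+\fa H_x-\nabla P-\fa\nabla P .
\]
Let $g^k=[\Delta_k,v_1]H$. Then \eqref{P1}, \eqref{P2} and \eqref{P4} give
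\begin{equation}\label{fg}
\|f\|_{2,s-1,r}+\big\|(2^{k(s+1)}\|g^k\|_{\LL})_{k>0}\big\|_{\ell^r}\lesssim A_{1,T}A^{(s)}_{1,T}.
\end{equation}

The localized equations are
\[
\partial_tv_k-\Delta v_k-\partial_xH_k=f_k,\qquad \partial_tH_k+\partial_x(v_1H_k)=\partial_x(v_k-g^k).
\]
Because $J_t+(v_1J)_x=0$, the second one implies
\[
\partial_t\frac{|H_k|^2}{2J}+\partial_x\frac{v_1|H_k|^2}{2J}=\frac{H_k}{J}\cdot\partial_x(v_k-g^k).
\]
Recalling that $1/J=1+\beta_1$, we obtain
\begin{equation}\label{en}
\frac12\frac d{dt}\int\Big(|v_k|^2+\frac{|H_k|^2}J\Big)+\|\nabla v_k\|_{L^2}^2
=(f_k|v_k)-(\partial_x(\beta_1H_k)|v_k)+(\partial_x(H_k/J)|g^k).
\end{equation}
Now $|\partial_x\fa|\lesssim|v_x|+|H_x|$, which is bounded by $CA_{1,T}$ in $L^2_T(L^2+L^4)$. Also $\|H_k\|_{L^4\cap L^\infty}\lesssim2^k\|H_k\|_{L^2}$. Hence
\begin{equation}\label{aH}
\|\partial_x(\fa H_k)\|_{\LL}\lesssim A_{1,T}2^kM_k .
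\end{equation}
Put $S_k=\|(v_k,H_k)(0)\|_{L^2}+2^{-k}\|f_k\|_{\LL}+2^k\|g^k\|_{\LL}$. From \eqref{en} and \eqref{aH},
\begin{equation}\label{en2}
\|(v_k,H_k)\|^2_{\LI}+2^{2k}\|v_k\|^2_{\LL}\lesssim S_k^2+S_kM_k+A_{1,T}M_k^2 .
\end{equation}
Next we test the equation for $v_k$ with $\partial_xH_k$:
\[
\|\partial_xH_k\|^2_{L^2}=\frac d{dt}(v_k|\partial_xH_k)+\big(\partial_xv_k\,\big|\,\partial_x(v_k-g^k-v_1H_k)\big)-(\Delta v_k+f_k|\partial_xH_k).
\]
Integrate in time, move the derivative from $g^k$ to $v_k$, and use \eqref{aH} and Young's inequality. This shows that $2^{-2k}\|\partial_xH_k\|^2_{\LL}$ is also bounded by the right hand side of \eqref{en2}. Therefore $M_k\lesssim S_k$, and \eqref{high} follows from \eqref{fg}.
\end{proof}

\section{A priori estimates for $A_{2,T}$}\label{S3}

For the low frequencies we use $(V,H)$ and the variables $W^\pm=V\pm H$. Since $H_t=V_x$,
\begin{equation}\label{R}
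R:=V_t-H_x=(\partial_t\mp\partial_x)W^\pm .
\end{equation}
For $k\le0$ put $N_k=\|(V_k,H_k)\|_{\LI}+2^k\|V_k\|_{\LL}+2^{-k}\|R_k\|_{\LL}$, and let
\[
A_{2,T}=\sum_{k\le0}2^{k/2}N_k,\qquad A_T=A_{1,T}+A_{2,T}.
\]

We first compute $R$. The Els\"asser variables $z^\pm=v\pm\beta$ satisfy
\[
W^\pm=z^\pm-z_1^\pm H,\qquad z^\pm=W^\pm+W_1^\pm\beta .
\]
By \eqref{new}, $(\partial_t-\partial_x)z^+=G^+:=G-z_1^-z_x^+$ and $(\partial_t-\partial_x)H=W_x^-$. Hence
\[
R=G^+-G_1^+H-z_1^+W^-_x .
\]
We insert $z_1^\pm=(1+\beta_1)W_1^\pm$ and $z_x^+=W^+_x+\beta\,\partial_xW_1^++W_1^+\beta_x$, noting that $\beta_x=\frac12(\Id+\fa)(W_x^+-W_x^-)$. Every term of $z_1^-z_x^+$ and $z_1^+W_x^-$ then contains a product $W^-W^+_x$ or $W^+W_x^-$, and we get
\begin{equation}\label{Req}
R+\nabla P=\widetilde{\Delta u}-Q(W^-,W^+)+\fa\mathcal Z,\qquad Q(f,g)=f_1g_x+g_1f_x .
\end{equation}
Here $\mathcal Z$ is the vector formed by the components of $\widetilde{\Delta u}$, $\nabla P$ and $W^\mp\otimes W^\pm_x$. For divergence free $f$ and $g$,
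\begin{equation}\label{Qdiv}
Q(f,g)=\big(\partial_x(f_1g_1),\ \partial_x(f_1g_2+f_2g_1)+\partial_y(f_2g_2)\big).
\end{equation}
Let $\Gamma=v-V=v_1H$. Applying $\PP$ to \eqref{Req} and using \eqref{lap}, we obtain
\begin{equation}\label{Feq}
R-\Delta V=F:=\PP\big[\Delta\Gamma+\dv(\fa\nabla v)-Q(W^-,W^+)+\fa\mathcal Z\big].
\end{equation}
The bracket lies in $C([0,T];L^1\cap L^2)$. So $A_T$ is finite and continuous in $T$, and $\lim_{T\to0}A_T\lesssim\mathcal I$.

Let $\Pi$ be the Fourier projection onto $\{|\xi_1|\ge|\xi|^2\}$, and $\Pi'=\Id-\Pi$.

\begin{lem}\label{Llin}
For $k\le0$, we have $2^k\|\Pi W_k^\pm\|_{\LL}+2^{-k}\|\Pi'\partial_xW^\pm_k\|_{\LL}\lesssim N_k$.
\end{lem}

\begin{proof}
For $V_k$ in place of $W_k^\pm$ this is immediate. If $\mu=\mu(D)$ is a real even multiplier, then \eqref{R} and $H_t=V_x$ give
\[
\|\mu\partial_xH_k\|_{L^2}^2=\frac d{dt}(\mu V_k|\mu\partial_xH_k)+\|\mu\partial_xV_k\|_{L^2}^2-(\mu R_k|\mu\partial_xH_k).
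\]
Therefore
\[
\|\mu\partial_xH_k\|^2_{\LL}\lesssim N_k^2\sup_{2^{k-1}\le|\xi|\le2^{k+1}}\big(\mu^2|\xi_1|+2^{-2k}\mu^2\xi_1^2+2^{2k}\mu^2\big).
\]
The supremum is $O(2^{2k})$ for $\mu=1_{\{|\xi_1|<|\xi|^2\}}$, and $O(2^{-2k})$ for $\mu=|\xi_1|^{-1}1_{\{|\xi_1|\ge|\xi|^2\}}$.
\end{proof}

The following bilinear estimate is the source of the exponent $1/2$.

\begin{lem}\label{Lbil}
Let $k,l\le0$, $f=\mu(D)\Pi W_k^\pm$ and $g=\mu'(D)W_l^\mp$, where $|\mu|,|\mu'|\le1$. Then, for all $j\in\mathbb Z$,
\[
\|f\otimes g\|_{\LL}\lesssim2^{\min(k,l)/2}N_kN_l,\qquad \|\Delta_j(f\otimes g)\|_{\LL}\lesssim2^{j/2}N_kN_l .
\]
\end{lem}

\begin{proof}
By symmetry we take the upper signs. We have $(\partial_t-\partial_x)f=\mu(D)\Pi R_k$. Integrating along the lines $x=c-t$ and using Lemma \ref{Llin}, we get
\[
\int_\R\sup_{0\le t\le T}\|f(t,c-t,\cdot)\|^2_{L^2_y}\,dc\le\|f(0)\|^2_{L^2}+2\|f\|_{\LL}\|R_k\|_{\LL}\lesssim N_k^2 .
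\]
Let $(V',H',R')=\mu'(D)(V_l,H_l,R_l)$, so that $g=V'-H'$. Then
\[
\tfrac12\partial_t(|V'|^2+|H'|^2)-\partial_x\operatorname{Re}(V'\cdot\overline{H'})=\operatorname{Re}(V'\cdot\overline{R'}).
\]
We integrate this over $\{0<t<T,\ x<c-t\}$. The flux through $x=c-t$ is $\frac12|g|^2$, so
\[
\sup_c\int_0^T\|g(t,c-t,\cdot)\|^2_{L^2_y}\,dt\lesssim\|(V_l,H_l)\|^2_{\LI}+\|V_l\|_{\LL}\|R_l\|_{\LL}\lesssim N_l^2 .
\]
Multiplying the two bounds gives $\big\|\,\|f\|_{L^2_y}\|g\|_{L^2_y}\big\|_{L^2_{t,x}}\lesssim N_kN_l$. Both assertions now follow from Bernstein's inequality in $y$. It is applied to the factor of lower frequency in the first case, and from $L^1_y$ to $L^2_y$ in the second.
\end{proof}

\begin{lem}\label{Lnull}
If $A_T$ is small enough, then
\[
\|W^\mp\otimes W_x^\pm\|_{\LL}+\|Q(W^-,W^+)\|_{\widetilde L^2_T(\dot B^{-1/2}_{2,1})}\lesssim A_T^2 .
\]
\end{lem}

\begin{proof}
Let $W$ stand for either of $W^\pm$, and write $W=W^{lo}+W^{hi}$ with $W^{lo}=\sum_{k\le0}W_k$. By Lemma \ref{Lprod} and $V=v-v_1H$, we have $\|W\|_{\infty,1}+\|W_x\|_{2,0}\lesssim A_T$. Products containing a high frequency factor can be grouped as $W\otimes W_x^{hi}+W^{hi}\otimes W_x^{lo}$. Here $W$ is $O(A_T)$ in $L^\infty_T(L^\infty)\cap\widetilde L^\infty_T(\dot B^{1/2}_{2,1})$ and $W_x^{hi}$ is $O(A_T)$ in $\LL$. Likewise $W^{hi}$ is $O(A_T)$ in $L^\infty_T(L^2\cap L^4)$ and $W_x^{lo}$ is $O(A_T)$ in $\widetilde L^2_T(\dot B^{1/2}_{2,1})\subset L^2_T(L^4)$. So H\"older's inequality and \eqref{P3} bound these products by $CA_T^2$ in both norms.

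Now let $k,l\le0$. We apply Lemma \ref{Lbil} to $\Pi\partial_xW_l^\pm$, and Lemma \ref{Llin} with Bernstein's inequality to $\Pi'\partial_xW_l^\pm$. This gives
\begin{equation}\label{block}
\|W_k^\mp\otimes\partial_xW_l^\pm\|_{\LL}\lesssim\big(2^{\min(k,l)/2}+2^{\min(k,l)}\big)2^lN_kN_l\lesssim2^{\min(k,l)/2+l}N_kN_l .
\end{equation}
The right hand side is at most $2^{(k+l)/2}N_kN_l$, which proves the first estimate. For the second it suffices to show that
\begin{equation}\label{Qkl}
\sum_j2^{-j/2}\|\Delta_jQ(W_k^-,W_l^+)\|_{\LL}\lesssim2^{(k+l)/2}N_kN_l .
\end{equation}
If $|k-l|\ge3$, only $j=\max(k,l)+O(1)$ contributes, and \eqref{Qkl} follows from \eqref{block}. If $|k-l|\le2$, only $j\le k+5$ contributes, and we write
\[
Q(W_k^-,W_l^+)=Q(W_k^-,\Pi W_l^+)+Q(\Pi W_k^-,\Pi'W_l^+)+Q(\Pi'W_k^-,\Pi'W_l^+).
\]
All the arguments are divergence free. By \eqref{Qdiv} and Lemma \ref{Lbil}, the $j$-th blocks of the first two terms are $O(2^{3j/2}N_kN_l)$ in $\LL$. By Lemma \ref{Llin}, the last term is $O(2^kN_kN_l)$ in $L^2_T(L^1)$, so its $j$-th block is $O(2^{j+k}N_kN_l)$ in $\LL$. Summing in $j$ gives \eqref{Qkl}.
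\end{proof}

\begin{lem}\label{Lgam}
If $A_T$ is small enough, then $\gamma:=\sum_{k\le0}2^k\|\Gamma_k\|_{\LL}\lesssim A_T^2$.
\end{lem}

\begin{proof}
For $k\le0$ and $v^<=\sum_{l\le k-5}v_l$, we have
\[
\Gamma_k=v_1^<H_k+[\Delta_k,v_1^<]H+\sum_{l\ge k-4}\Delta_k(v_{1,l}H).
\]
Since $\|\nabla v^<\|_{L^2_T(L^\infty)}\lesssim2^{k/2}A_T$, the commutator contributes $O(A_T^2)$ to $\gamma$, by \eqref{comm}. So does the last sum, because
\[
\|\Delta_k(v_{1,l}H)\|_{L^2}\lesssim2^{k/2}\|v_l\|_{L^2}\|H\|_{L^4},\qquad \sum_l2^{3l/2}\|v_l\|_{\LL}\lesssim A_T .
\]
In the first term we substitute $v_l=\Gamma_l+\Pi'V_l+\frac12\Pi W_l^++\frac12\Pi W_l^-$. The terms $\Gamma_l$ contribute $O(\gamma A_T)$, as $\|\Gamma_l\|_{L^\infty}\lesssim2^l\|\Gamma_l\|_{L^2}$. The spectrum of $\Pi'V_l$ has measure $O(2^{3l})$, so $\|\Pi'V_l\|_{L^2_T(L^\infty)}\lesssim2^{l/2}N_l$ and
\[
2^k\|\Pi'V_l\otimes H_k\|_{\LL}\lesssim2^{k+l/2}N_kN_l .
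\]
Against $\Pi W_l^\pm$ we write $H_k=\pm(V_k-W_k^\mp)$. Then Lemma \ref{Lbil} gives
\[
2^k\|\Pi W_l^\pm\otimes H_k\|_{\LL}\lesssim(2^l+2^{k+l/2})N_kN_l .
\]
For $l\le k\le0$, both bounds are $O(2^{(k+l)/2}N_kN_l)$. Thus $\gamma\lesssim A_T^2+\gamma A_T$, and $\gamma$ is finite.
\end{proof}

\begin{lem}\label{Lall}
There is $\eta>0$ such that $A_T\le\eta$ implies
\begin{equation}\label{all}
A_T\lesssim\mathcal I+A_T^2,\qquad A^{(s)}_{1,T}\lesssim\mathcal I^{(s)}+A_T .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{lap} and \eqref{P1}, $\|\widetilde{\Delta u}\|_{\LL}\lesssim A_T$. Since $\dv R=0$, applying $\Id-\PP$ to \eqref{Req} and using Lemma \ref{Lnull} gives $\|\nabla P\|_{\LL}\lesssim A_T+A_T\|\nabla P\|_{\LL}$. Hence $\|\mathcal Z\|_{\LL}\lesssim A_T$. We estimate the four terms in \eqref{Feq} by Lemma \ref{Lgam}, \eqref{P1}, Lemma \ref{Lnull} and \eqref{P3}, respectively, and obtain
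\[
\sum_{k\le0}2^{-k/2}\|F_k\|_{\LL}\lesssim A_T^2 .
\]
The energy estimate for $V_t-H_x-\Delta V=F$, $H_t=V_x$, together with $R_k=\Delta V_k+F_k$, gives
\[
N_k\lesssim\|(V_k,H_k)(0)\|_{L^2}+2^{-k}\|F_k\|_{\LL}.
\]
Therefore $A_{2,T}\lesssim\mathcal I+A_T^2$.

By Lemma \ref{Llin}, $\|\partial_xH_k\|_{\LL}\lesssim N_k$ for $k\le0$. Moreover $v=V+\Gamma$ and $\|\Gamma\|_{\infty,1}+\gamma\lesssim A_T^2$. So the part of $A_{1,T}$ with $k\le0$ is $O(A_{2,T}+A_T^2)$. Adding \eqref{high} proves both inequalities.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

For divergence free $H^\infty$ data, the energy method gives a unique maximal smooth solution of \eqref{sys}. See \cite{FMRR}; the extra terms $\partial_1b$, $\partial_1u$ cancel in the energy estimates. Moser's inequalities give, for each integer $m\ge2$,
\[
\frac d{dt}\|(u,b)\|^2_{H^m}+\|\nabla u\|^2_{H^m}\le C_m\big(\|\nabla u\|_{L^\infty}+\|b\|^2_{L^\infty}\big)\|(u,b)\|^2_{H^m}.
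\]
So the solution continues as long as $\|\nabla u\|_{L^\infty}+\|b\|_{L^\infty}^2$ is integrable in time. The next lemma, in the original coordinates, deals with the initial layer. Put $A_0^{(s)}=\|u_0\|_{\B^{s-1}_r}+\|b_0\|_{\B^s_r}$, and note that $A_0\lesssim A_0^{(s)}$.

\begin{lem}\label{Lloc}
There is $T_0\in(0,1]$ such that, if $A_0$ is small enough, the smooth solution exists on $[0,T_0]$ and, for $T=T_0$,
\begin{equation}\label{loc}
\|u\|_{\infty,s-1,r}+\|u\|_{2,s,r}+\|u\|_{1,s+1,r}+\|b\|_{\infty,s,r}\lesssim A_0^{(s)} .
\end{equation}
\end{lem}

\begin{proof}
Let $T\le1$, let $U^{(s)}$ be the sum of the three norms of $u$, and let $K^{(s)}=\|b\|_{\infty,s,r}$. The blockwise estimate for the heat equation and \eqref{P2} give
\[
U^{(s)}\le C\big(A_0^{(s)}+TK^{(s)}+K^{(1)}K^{(s)}+U^{(1)}U^{(s)}\big).
\]
For $k>0$ we test
\[
\partial_tb_k+u\cdot\nabla b_k=\Delta_k(B\cdot\nabla u)-\sum_{i=1}^2\partial_i[\Delta_k,u_i]b
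\]
with $b_k$, move $\partial_i$ onto $b_k$, and use \eqref{P1} and \eqref{P4}. For $k\le0$ we integrate the equation for $b$ in time and use \eqref{P2}. We obtain
\[
K^{(s)}\le C\big(A_0^{(s)}+U^{(s)}+U^{(1)}K^{(s)}+U^{(s)}K^{(1)}\big).
\]
Multiply this by $1/(2C)$, add the first inequality, and take $T\le T_0=1/(4C^2)$. A continuity argument gives \eqref{loc} for $s=1$, and with it existence up to $T_0$. The general case then follows by absorption.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}.}
\emph{Smooth data.} As $r\le2$, \eqref{loc} bounds $u$ in $L^2([0,T_0];\B^s_r)$. So there is $t_0\in[0,T_0]$ such that both $\|(u,b)(t_0)\|_{\B^1}\lesssim A_0$ and $\|(u,b)(t_0)\|_{\B^s_r}\lesssim A_0^{(s)}$. We apply Sections \ref{S2} and \ref{S3} with initial time $t_0$. The entries of $\nabla\Psi-\Id$ are $0$, $b_1$, $-b_2$, and $H=(b/(1+b_1))\circ\Psi^{-1}$. Hence Lemma \ref{Lchange} gives $\mathcal I\lesssim A_0$ and $\mathcal I^{(s)}\lesssim A_0^{(s)}$.

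Since $\|b\|_{L^\infty}\lesssim A_T$, the coordinates are defined as long as $A_T$ is small. For small $A_0$, \eqref{all} and a continuity argument show that
\[
A_T\lesssim A_0,\qquad A^{(s)}_{1,T}\lesssim A_0^{(s)}
\]
throughout the lifespan. As $|\widetilde{\nabla u}|\lesssim|\nabla v|$, the gradient $\nabla u$ is $O(A_0)$ in $L^2_t(L^\infty)$ after time $t_0$. So the solution is global. Lemma \ref{Lchange}, applied to $\Phi$, gives $\|(u,b)(t)\|_{\B^s_r}\lesssim A_0^{(s)}$ for $t\ge t_0$.

Summing the inequality $\|f_k\|_{L^\infty}\lesssim2^{k/2}\|f_k\|^{1/2}_{L^2}\|\partial_xf_k\|^{1/2}_{L^2}$, a dyadic form of \cite[Lemma 2.1]{Z14}, we also get
\[
\|(v,H)\|_{L^4_T(L^\infty)}\lesssim\|(v,H)\|_{\infty,1}^{1/2}\|(v_x,H_x)\|_{2,0}^{1/2}\lesssim A_0 .
\]
With Lemma \ref{Lloc} this proves \eqref{main}. The bound \eqref{Hs} follows from the bound in $\B^{s-1}_2\times\B^s_2$ and the energy inequality $\|(u,b)(t)\|_{L^2}\le\|(u_0,b_0)\|_{L^2}$.

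\emph{General data.} Let $(u^n,b^n)$ be the smooth solutions with data $\sum_{|k|\le n}\Delta_k(u_0,b_0)$. They satisfy \eqref{main} uniformly in $n$, and hence \eqref{loc} with $s=1$ on every interval of length $T_0$. By \eqref{sys} and \eqref{P2}, $\partial_t(u^n,b^n)$ is bounded in $L^1_{loc}([0,\infty);\B^0)$. By the Aubin--Lions lemma, a subsequence converges in $L^2_{loc}([0,\infty)\times\R^2)$ to a solution $(u,b)$ of \eqref{sys}. The bounds \eqref{main}, \eqref{Hs} and \eqref{loc} pass to the limit. Each dyadic block is continuous in time with values in $L^2$, and the tails are locally uniformly small by \eqref{loc}. Thus $(u,b)\in E$.

Integrating the equation for $b$ along the flow shows that $\|b(t)\|_{L^\infty}$ is uniformly $\frac12$-H\"older continuous on $[1,\infty)$. It belongs to $L^4([1,\infty))$, so it tends to zero.

\emph{Uniqueness.} Let $(u,b)\in E$, and let $(\delta u,\delta b)$ be its difference from another solution in $E$ with the same data. Work on a bounded time interval. By interpolation both velocities lie in $L^2_t(\B^1)$, so $(\partial_t-\Delta)\delta u$ and $\partial_t\delta b$ lie in $L^1_t(L^2)$. Hence $Y=\|(\delta u,\delta b)\|_{L^2}^2$ is bounded, $Y(0)=0$, and
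\[
Y'+2\|\nabla\delta u\|^2_{L^2}\lesssim\|\nabla u\|_{L^\infty}Y+K\|\delta u\|_{L^\infty}Y^{1/2},\qquad K=\sup_t\|\nabla b\|_{L^2}.
\]
For every integer $N\ge1$ we have $\|\delta u\|_{L^\infty}\lesssim\sqrt N\|\delta u\|_{H^1}+2^{-N}\|\nabla\delta u\|_{L^\infty}$. Gronwall's inequality gives $Y(t)\le C'2^{-N}e^{CN(1+K^2)t}$, with $C'$ independent of $N$. Letting $N\to\infty$, we find $Y=0$ on an interval whose length depends only on $K$. Iteration completes the proof.
\hfill$\square$\medskip

\noindent\textbf{Proof of Corollary \ref{C1}.}
The substitution $(u,B-\kappa e_1)(t,x)=\kappa(u',b')(\kappa^2t/\nu,\kappa x/\nu)$ transforms \eqref{MHD} into \eqref{sys}. The new data satisfy
\[
A_0'\lesssim\sum_k\min\Big\{\frac1\nu,\frac{2^{k/2}}{\sqrt{\kappa\nu}}\Big\}\|\Delta_ku_0\|_{L^2}+\frac{\|b_0\|_{\dot B^{1/2}_{2,1}}}{\sqrt{\kappa\nu}}+\frac{\|b_0\|_{\dot B^1_{2,1}}}\kappa .
\]
The right hand side tends to zero as $\kappa\to\infty$, by dominated convergence. It also gives the stated value of $\kappa_0$.
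\hfill$\square$

\section{Proof of Theorem \ref{T2}}\label{S5}

For part (i) we cancel the background field on a small disc and show that the field then cannot relax, in the sense of Moffatt \cite{M}, while staying bounded in $H^1$. Sums over many scales are also used in \cite{CNY}, and a related obstruction for the porous media equation appears in \cite{KY}.

\medskip\noindent\textbf{Proof of (i).}
Let $\chi\in C_c^\infty(\R^2)$ be radial, nonincreasing in $|x|$, and equal to $1$ near the origin. Set
\[
\chi_N(x)=\frac1N\sum_{j=1}^N\chi(2^jx),\qquad \phi_0=x_2(1-\chi_N),\qquad b_0=\nabla^\perp\phi_0-e_1 .
\]
Then $b_0=-N^{-1}\sum_j\rho(2^j\cdot)$ with $\rho=\nabla^\perp(x_2\chi)$, and $2^k\|\Delta_k[\rho(2^j\cdot)]\|_{L^2}\lesssim2^{-|k-j|}$. So $\|b_0\|_{L^2}+\|b_0\|_{\dot B^1_{2,q}}\lesssim N^{1/q-1}$, which is less than $\delta$ for large $N$.

Suppose that the solution is global and that $\|\nabla b(t)\|_{L^2}$ is bounded. By the energy identity, $b$ is bounded in $H^1$ and $\nabla u\in L^2(\R^+\times\R^2)$. The flow preserves two properties of the data.

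First, $B$ vanishes initially on a disc, hence at all times on a set of the same area. So $\|b(t)\|_{L^4}\ge c>0$.

Second, no regular level set of $\phi(t)$ contains a closed curve. Indeed $\partial_2\phi_0=1-\chi_N-x_2\partial_2\chi_N\ge0$. So $\phi_0$ would be constant inside any closed level curve, and $\nabla\phi_0$ would vanish on that curve.

We have $\|b\|_{L^4}^4\lesssim\|b\|_{H^1}^2\sup_D\|b\|^2_{L^2(D)}$, the supremum being over unit discs. Hence there are points $x^n$ such that $b^n(t,x)=b(n+t,x^n+x)$ satisfies $\|b^n(0)\|_{L^2(|x|<1)}\ge c'>0$. Define $u^n$ and $B^n$ in the same way. On $0\le t\le1$ we have $\nabla u^n\to0$ in $L^2_{t,x}$, hence $u^n\to0$ in $L^4_{t,x}$, and $\partial_tb^n\to0$ in $L^4_t(H^{-1}_{loc})$. Along a subsequence, $b^n$ therefore converges in $C([0,1];L^p_{loc})$, for all $p<\infty$, to a field $\bar b\in H^1\setminus\{0\}$ independent of time. The potentials $\phi^n=\phi(n,x^n+\cdot)-\phi(n,x^n)$ converge locally uniformly to $\bar\phi$, with $\nabla^\perp\bar\phi=\bar B=e_1+\bar b$. Passing to the limit in the curl of the momentum equation gives
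\[
\dv(\omega\bar B)=0,\qquad \omega=\operatorname{curl}\bar b\in L^2 .
\]

Fix $\lambda>0$ and $\Theta\in C^1(\R)$, with $\Theta,\Theta'$ bounded, which vanishes exactly on $[-\lambda,\lambda]$. Since $\bar B\in H^1_{loc}$ is divergence free and $\omega\in L^2$, the DiPerna--Lions renormalization theorem \cite{DL} gives $\dv(\Theta(\omega)\bar B)=0$. As $\Theta(\omega)\bar B\in L^1\cap L^4$, we can write $\Theta(\omega)\bar B=\nabla^\perp g$ with $g\in L^2\cap W^{1,4}$. In particular $g$ is continuous and vanishes at infinity.

Let $w\in C_c^\infty$ satisfy $w\ge\eta>0$ on a closed disc $D$. By Sard's theorem and the second property above, for almost every value in $\phi^n(D)$ there is a regular level curve running from $D$ to infinity. The variation of $w$ along it is at least $\eta$. So the coarea formula gives
\[
\eta\operatorname*{osc}_D\phi^n\le\int_{\R^2}|B^n(0)\cdot\nabla w|\,dx .
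\]
By mollification this holds for $w=(|g|-\eta)_+$, whenever $|g|\ge2\eta$ on $D$. For this $w$, the right hand side tends to $\int|\bar B\cdot\nabla w|=0$. Hence $\bar B=0$ almost everywhere on $\{g\ne0\}$. On $\{g=0\}$ we have $\nabla g=0$ almost everywhere. Thus $\Theta(\omega)\bar B=0$ almost everywhere. Since $\omega=0$ almost everywhere on $\{\bar B=0\}$, and $\lambda$ is arbitrary, $\omega=0$. Then $\bar b\in L^2$ is curl free and divergence free, so $\bar b=0$, a contradiction.
\hfill$\square$\medskip

For part (ii), a long Alfv\'en wave shears a wave train moving in the opposite direction. We use a geometric optics construction in the spirit of \cite{FV}.

\medskip\noindent\textbf{Proof of (ii).}
We choose parameters $\varrho$, $T\ge2$, $n$ and $L$, in this order. The last three are large, and $L$ is a power of $2$. Constants $C_*$ may depend on $\varrho,T,n$, while $c,C$ do not.

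Write $(u,b)(t,x)=(u',b')(t/L,x/L)$. This multiplies $\dot B^\sigma_{2,q}$ norms by $L^{1-\sigma}$, and $z^\pm=u'\pm b'$ solve
\begin{equation}\label{els}
\partial_tz^\pm\mp\partial_1z^\pm+z^\mp\cdot\nabla z^\pm+\nabla p=\frac1{2L}\Delta(z^++z^-),\qquad\dv z^\pm=0 .
\end{equation}
Suppose that divergence free fields $\bar z^\pm$ have the same data and solve \eqref{els} up to gradients and errors $\mathcal E^\pm$. The energy estimate for the difference gives
\begin{equation}\label{rel}
\frac d{dt}\|z-\bar z\|_{L^2}\le C\|\nabla\bar z\|_{L^\infty}\|z-\bar z\|_{L^2}+\|\mathcal E\|_{L^2},\qquad z=(z^+,z^-).
\end{equation}

\emph{The profile.} Take an odd $m\in C_c^\infty(\R)$ with $m(x_2)=x_2$ on $[-1,1]$, and a real $a\in C_c^\infty(-1,1)$, $a\ne0$. Let $Z(\tau)$ solve
\[
\partial_\tau Z+\PP(m(x_2)\partial_1Z)=0,\qquad Z(0)=\nabla^\perp\big(n^{-1}a(x_2)e^{inx_1}\big),
\]
among divergence free fields in $e^{inx_1}H^\infty(\R_{x_2})$. This is a linear ODE with a bounded generator in each Sobolev space, and its flow is unitary in $L^2(\R_{x_2})$. Put $\vartheta=n(x_1-\tau x_2)$, $\langle\tau\rangle=(1+\tau^2)^{1/2}$, and
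\[
Z^*=\nabla^\perp\frac{ae^{i\vartheta}}{n\langle\tau\rangle}=-iae^{i\vartheta}\frac{(\tau,1)}{\langle\tau\rangle}+O(1/n).
\]
Since $m=x_2$ on the support of $a$,
\[
(\partial_\tau+m\partial_1)Z^*=-iae^{i\vartheta}\frac{(1,-\tau)}{\langle\tau\rangle^3}+O(1/n)=-\nabla\frac{ae^{i\vartheta}}{n\langle\tau\rangle^3}+O(1/n)
\]
in $L^2(\R_{x_2})$. Therefore
\begin{equation}\label{wkb}
\|Z(T)-Z^*(T)\|_{L^2(\R_{x_2})}\le CT/n .
\end{equation}
Now replace $Z$ by its real part. Let $Y$ be the field with horizontal frequencies $\pm n$ such that $2\partial_1Y=-\PP(Z_2m'e_1)$.

\emph{The approximate solution.} Fix $0<\theta<\min\{1,2\sigma-1\}$, and define $\ve$ and $\Lambda$ by
\[
\ve=L^{\theta-1},\qquad L^{1-\sigma}\ve\Lambda^{1/2}=\varrho n^{-\sigma}.
\]
As $L\to\infty$, we have $\ve\to0$, $\ve L\to\infty$, and
\[
\ve\Lambda=\varrho^2n^{-2\sigma}L^{2\sigma-1-\theta}\to\infty .
\]
This is where $\sigma>1/2$ is used. For $0\le t\le T/\ve$, the fields
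\[
\ve Z(\ve t,x_1+t,x_2),\qquad \ve m(x_2)e_1+\ve^2Y(\ve t,x_1+t,x_2)
\]
solve the $+$ and $-$ equations in \eqref{els}, up to gradients of size $O(\ve^2)$ and errors $O(\ve^3+\ve/L)$. These bounds hold in $L^\infty_{x_1}(L^2_{x_2})$. Since $\int m=0$, both fields have stream functions $\zeta^\pm$ in $L^\infty_{x_1}(H^\infty_{x_2})$, and $(\partial_t\mp\partial_1)\zeta^\pm=O(\ve^2)$.

Let $\chi(x_1)$ equal $1$ for $|x_1|\le\Lambda$ and $0$ for $|x_1|\ge\Lambda+1/\ve$, with $\chi^{(j)}=O(\ve^j)$. Put $\bar z^\pm=\nabla^\perp(\chi\zeta^\pm)$, and multiply the pressures by $\chi$ as well. In the two transition layers, of width $1/\ve$, the errors are $O(\ve^2)$. Hence
\[
\|\nabla\bar z\|_{L^\infty}\le C_*\ve,\qquad \|\mathcal E\|_{L^2}\le C_*\big((\ve^3+\ve/L)\Lambda^{1/2}+\ve^{3/2}\big).
\]
We take $z(0)=\bar z(0)$, and we may assume that the smooth solution is global. By \eqref{rel}, as $L\to\infty$,
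\begin{equation}\label{close}
\|(z-\bar z)(T/\ve)\|_{L^2}\le C_*\ve\Lambda^{1/2}\big(\ve+(\ve L)^{-1}+(\ve\Lambda)^{-1/2}\big)=o(\ve\Lambda^{1/2}).
\end{equation}

\emph{Conclusion.} For each fixed integer $j\ge0$ and large $L$, we have $\|\nabla^j\bar z(0)\|_{L^2}\le C_jn^j\ve\Lambda^{1/2}$. By interpolation and rescaling,
\[
\|(u_0,b_0)\|_{\dot B^\sigma_{2,1}}\le C\varrho,\qquad \|(u_0,b_0)\|_{\dot B^s_{2,1}}\le C\varrho\,(n/L)^{s-\sigma}.
\]
We choose $\varrho=\delta/(2C)$. By \eqref{wkb} and \eqref{close}, $z^+(T/\ve)$ differs from
\[
\ve\,\chi(x_1)a(x_2)\,\frac{(T,1)}{\langle T\rangle}\,\sin\big(n(x_1+T/\ve-Tx_2)\big)
\]
by at most $(CT/n+o(1))\ve\Lambda^{1/2}$ in $L^2$. For large $n$, the part of this function with $nT/2\le|\xi|\le2nT$ has $L^2$ norm at least $c\,\ve\Lambda^{1/2}$, and so the same holds for $z^+(T/\ve)$. In the original variables, at time $t=LT/\ve$, some block with $2^k\approx nT/L<1$ therefore satisfies
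\[
2^{k\sigma}\|\Delta_k(u,b)(t)\|_{L^2}\ge cL^{1-\sigma}(nT)^\sigma\ve\Lambda^{1/2}=c\varrho T^\sigma .
\]
This exceeds $1/\delta$ if $T$ was chosen large enough.
\hfill$\square$

\end{document}
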